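\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{construction}{Construction}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bd}{\bar d}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Universal cooperative MSR codes: Node size $\exp(O(n))$ for all numbers of failed and helper nodes at once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study MDS codes that repair $h$ failed nodes from $d$ helper nodes with optimal bandwidth under the cooperative model. For one pair $(h,d)$, Ye (2020) gave such $(n,k)$ codes with node size $(d-k+h)(d-k+1)^n$, and Zhang, Li and Hu lowered the exponent to $\lceil n/2\rceil$. These sizes are $\exp(O(n))$ when $d-k$ is bounded.

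We show that a single code of node size $\exp(O(n))$ can be optimal for all pairs $(h,d)$ simultaneously. The implied constant is absolute, the code exists over every finite field, and the order of the exponent is best possible for linear codes. More generally, for any set of pairs we obtain node size $\Lambda\exp(O(\frac{n}{s_0}\log s_0+\log^3 n))$. Here $s_0$ is the smallest value of $d-k+1$ in the set, and $\Lambda$, the least common multiple of the numbers $d-k+h$, necessarily divides the node size. For the set of all pairs with $d-k+1\ge s_0$, where $2\le s_0\le (n-k)/2+1$, we determine the logarithm of the minimum node size of linear codes up to a constant factor.
\end{abstract}

\section{Introduction}\label{sect:intro}

A storage system based on an $(n,k)$ Maximum Distance Separable (MDS) code survives the loss of any $r:=n-k$ nodes. Dimakis et al.\ \cite{Dimakis10} measured the cost of rebuilding a lost node by the {\em repair bandwidth}, the amount of data sent over the network, and proved the {\em cut-set bound} on it. MDS codes that attain this bound are called {\em minimum storage regenerating} (MSR) codes. For several simultaneous failures there are two standard models. In the {\em centralized model} \cite{Cadambe13}, one site rebuilds all the failed nodes. In the {\em cooperative model} \cite{Shum13}, the nodes are rebuilt at separate sites, and the traffic among these sites is counted as well.

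An $(n,k,l)$ MDS array code over a finite field $F$ consists of $|F|^{kl}$ codewords $(C_1,\dots,C_n)$, $C_i\in F^l$, each determined by any $k$ of its nodes $C_i$. The number $l$ is the {\em node size}, or sub-packetization. Write $[n]:=\{1,\dots,n\}$. Let $\cF\subseteq[n]$ be a set of $h$ failed nodes and $\cR\subseteq[n]\setminus\cF$ a set of $d$ helper nodes. Cooperative repair has two rounds. First, each failed node downloads $\beta_1$ symbols from each helper. Second, it sends $\beta_2$ symbols, computed from its download, to each of the other failed nodes. Throughout the paper,
$$
s:=d-k+1,\qquad m:=d-k+h .
$$

\begin{theorem}[Cut-set bound \cite{Shum13,Ye19}]
If the failed nodes of an $(n,k,l)$ MDS array code can be recovered in this way, then the repair bandwidth $h(d\beta_1+(h-1)\beta_2)$ is at least $h(d+h-1)l/m$.
\end{theorem}

\begin{definition}[$\cP$-MSR code]\label{def:msr}
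An MDS array code is an {\em $(h,d)$-MSR code} if any $h$ nodes can be repaired cooperatively from any $d$ other nodes with $\beta_1=\beta_2=l/m$. For a set $\cP$ of pairs, it is a {\em $\cP$-MSR code} if it is an $(h,d)$-MSR code for every $(h,d)\in\cP$. We call it {\em linear} if the code and the repair maps are $F$-linear, and {\em universal} if $\cP$ contains all pairs.
\end{definition}

We consider pairs with $h\ge1$ and $k<d\le n-h$. The case $d=k$ is handled by $h$ copies of any MDS code \cite{Shum13}, so the universal codes below cover it too. An $(h,d)$-MSR code is also optimal in the centralized model \cite[Theorem 2]{Ye19}.

Ye and Barg \cite{Ye19} gave the first $(h,d)$-MSR codes for all parameters, with a node size exponential in $\binom nh$. Ye \cite{Ye20} reduced the node size to $ms^n$. Zhang, Li and Hu \cite{ZLH} reached $ms^{\lceil n/2\rceil}$, which to our knowledge is the smallest published value for general parameters. Low rates \cite{ZZ} and optimal access \cite{ZZW,ZXL} have been studied separately. For $h=1$ much smaller nodes suffice; see \cite{LWHY,DW,Wang26}, and \cite{LTS} for several values of $d$.

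All these cooperative codes are designed for one pair $(h,d)$, whereas a system does not know in advance how many nodes will fail or how many will be able to help. The codes of \cite{Ye19} can be concatenated over all pairs, which multiplies their node sizes. A better option is to take $\lcm(1,\dots,r)$ copies of the component code in \cite{Ye20}, with digits running over $r$ values. The repair scheme of \cite{Ye20} then applies to every pair, and the node size is $\lcm(1,\dots,r)\,r^n$. The same size was obtained in \cite{Zhang24} for centralized repair of all pairs with $h\mid d-k$, improving on $\lcm(1,\dots,r)^n$ in \cite{Ye17}. These sizes are at least $\exp(n\log r)$.

In this paper we remove the factor $\log r$, and we treat arbitrary sets of pairs. For a nonempty set $\cP$, define
$$
\Lambda:=\lcm_{\cP} m,\qquad s_0:=\min_{\cP}s,\qquad \bd:=\max_{\cP}d,\qquad \mu:=\max_{\cP}m,\qquad \nu:=\min\{|\cP|,\log_2\mu\}.
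$$
By Definition~\ref{def:msr}, $\Lambda$ divides the node size of every $\cP$-MSR code. Our main result, Theorem~\ref{thm:main}, gives linear $\cP$-MSR codes over every field with at least $2n$ elements, with
\begin{equation}\label{eq:main}
l\le \Lambda\cdot\exp\Big(O\Big(\frac{\bd}{s_0}\log s_0+\nu^2\log\mu\Big)\Big).
\end{equation}
All constants implied by $O$ and $\Theta$ in this paper are absolute. Over smaller fields the node size grows by a factor of at most $\lceil\log_2 2n\rceil$. Here are three consequences.
\begin{enumerate}
\item There are universal codes with $l=\exp(O(n))$, for every $k$. For linear codes the order of the exponent is optimal.
\item Let $\cP$ consist of all pairs with $s\ge s_0$, where $2\le s_0\le r/2+1$. The minimum node size of linear $\cP$-MSR codes is $\exp(\Theta(r+\frac k{s_0}\log s_0))$ (Corollary~\ref{cor:tight}).
\item At any fixed rate $k/n<1$, one code of quasi-polynomial node size repairs every number $h\le r/2$ of failures optimally from the $n-h$ surviving nodes.
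\end{enumerate}
Table~\ref{table} compares these results with earlier ones.

The improvement is asymptotic. The constant in \eqref{eq:main} is large, and for a single pair with small $s$ the codes of \cite{ZLH} are smaller. Also, unlike the codes of \cite{Ye20,ZLH}, ours are not given in closed form. Some coefficients are drawn at random and then verified by computing a few determinants.

We now explain the approach. The scheme of \cite{Ye20} takes $m$ copies of one code. Each failed node gets a private copy, and the other $d-k$ copies are shared. A failed node downloads a sum of symbols from its private copy and from the shared copies. We keep this pattern, but the private part and the shared part are now built from different codes, indexed by homogeneous polynomials of different degrees. Polynomials have been used as index spaces for $h=1$ in \cite{DW,Wang26}. Multiplication by a variable carries the private part into the shared part. Since a monomial of low degree involves few nodes, the exponent falls from $n\log s$ to $O(\frac ns\log s)$.

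The difficulty is that one index space must split in the proportion $h:(d-k)$ for every pair in $\cP$. Multiplication by variables of degree one forces a separate linear condition on the multiplicities of the degrees for each value of $(d-k)/h$. We add variables of degree two, which turns these equations into inequalities. Then $O(\log\mu)$ consecutive degrees serve all ratios, and one polynomial ring serves all $s$ between $\sigma$ and $\sigma^2$. The costs of the ranges $\sigma=s_0,s_0^2,s_0^4,\dots$ form a convergent series.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & repair model & pairs $(h,d)$ & node size\\ \hline
Ye 2020 \cite{Ye20} & cooperative & one & $ms^n$\\ \hline
Zhang--Li--Hu \cite{ZLH} & cooperative & one & $ms^{\lceil n/2\rceil}$\\ \hline
Ye--Barg 2017 \cite{Ye17} & centralized & all & $\lcm(1,\dots,r)^n$\\ \hline
Zhang \cite{Zhang24} & centralized & all with $h\mid d-k$ & $\lcm(1,\dots,r)\,r^n$\\ \hline
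Adaptation of \cite{Ye20} & cooperative & all & $\lcm(1,\dots,r)\,r^n$\\ \hline
This paper & cooperative & all & $\exp(O(n))$\\ \hline
This paper & cooperative & any set $\cP$ & $\Lambda\exp(O(\frac{\bd}{s_0}\log s_0+\log^3\mu))$\\ \hline
\end{tabular}
\caption{Node sizes of MSR codes for multiple-node repair. No parameter is held fixed.}\label{table}
\end{table}

Section~\ref{sect:split} gives the code and the repair scheme in terms of a family of linear operators. Section~\ref{sect:range} constructs these operators when all values of $s$ lie in one range $[\sigma,\sigma^2)$. Section~\ref{sect:gen} treats general $\cP$, and Section~\ref{sect:lower} proves the lower bounds.

\section{Construction of $\cP$-MSR codes from splittings}\label{sect:split}

Let $K$ be a finite field with $|K|\ge 2n$. A {\em system} is a finite-dimensional $K$-space $M\neq0$ together with linear operators $A_{a,t}$ on it, where $0\le a<\bd$ and $1\le t\le\bd-k$. The direct sum $M^m$ of $m$ copies is a system under the componentwise action. The next definition isolates the way in which the copies are used in \cite{Ye20}.

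\begin{definition}\label{def:split}
A system $M$ {\em supports} $(h,d)$ if there is a splitting
$$
M^m=Y_1\oplus\dots\oplus Y_h\oplus Z,\qquad \dim Y_b=\dim M,
$$
into subspaces invariant under all $A_{a,t}$, such that for each $b\in[h]$ there are linear maps $P_a,\Theta_t:Y_b\to Z$ with
\begin{align}
&A_{a,t}P_{a'}-P_{a'}A_{a,t}=\begin{cases}\Theta_t&\text{if }a=a',\\0&\text{otherwise,}\end{cases}\label{eq:comm}\\
&Z=\Theta_1Y_b+\dots+\Theta_{d-k}Y_b.\label{eq:span}
\end{align}
\end{definition}

Note that $\dim Z=(d-k)\dim M$. Let $E=K(\tau)$ be an extension of $K$ of degree $\bd^2\dim M+1$. For a $K$-space $U$, let $U^*$ be the set of $K$-linear maps $U\to E$. It is an $E$-space of dimension $\dim_K U$.

\begin{construction}\label{cons:1}
Let $\lambda_1,\dots,\lambda_n,\gamma_1,\dots,\gamma_{\bd-k}$ be distinct elements of $K$. Call a polynomial $f(x)=\sum_{a<\bd}f_ax^a$ with coefficients $f_a\in M^*$ {\em admissible} if
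\begin{equation}\label{eq:adm}
f(\gamma_t)+\tau^t\sum_{a<\bd}f_a\circ A_{a,t}=0\qquad\text{for all }t\in[\bd-k].
\end{equation}
The code $\cC_0$ consists of the vectors $(f(\lambda_1),\dots,f(\lambda_n))$ with $f$ admissible. The code $\cC$ consists of $\Lambda$ copies of $\cC_0$.
\end{construction}

We use the following observation twice. Consider a square matrix of order at most $\bd\dim M$ whose entries are polynomials in $\tau$ over $K$ of degree at most $\bd$. If it is invertible when $\tau$ is replaced by $0$, then it is invertible over $E$. Indeed, its determinant is a nonzero polynomial in $\tau$ of degree less than $[E:K]$.

\begin{lemma}
The code $\cC_0$ is an $(n,k,\dim M)$ MDS array code over $E$.
\end{lemma}
\begin{proof}
The admissible polynomials form a space of dimension at least $k\dim M$. The polynomials of degree less than $\bd$ that vanish at $k$ given points $\lambda_j$ form a space of dimension $(\bd-k)\dim M$, on which \eqref{eq:adm} is a square linear system. At $\tau=0$ this system says that $f$ has $\bd-k$ further roots, so $f=0$. By the observation, no nonzero admissible polynomial vanishes at the $k$ points.
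\end{proof}

Next we describe the repair scheme for a pair $(h,d)\in\cP$ supported by $M$. Divide the $\Lambda$ copies into groups of $m$, and treat each group separately. A group is described by one admissible polynomial $f$ for the system $M^m$, and node $j$ stores $C_j=f(\lambda_j)\in(M^m)^*$. Suppose that $u$ is the $b$th smallest element of $\cF$. With the maps $P_a$ belonging to $b$, define
$$
\Phi_u:Y_b\to M^m,\qquad \Phi_u(y)=y+\sum_{a<\bd}\lambda_u^aP_ay .
$$
In the first round, node $u$ downloads $C_j\circ\Phi_u$ from each $j\in\cR$. This is $\dim M$ symbols, a fraction $1/m$ of the group.

\begin{lemma}\label{lem:first}
After the first round, node $u$ can compute the restriction $C_u|_Z$, and $C_j\circ\Phi_u$ for every $j\in[n]$.
\end{lemma}
\begin{proof}
Put $g_a=f_a\circ\Phi_u$, $g(x)=\sum_ag_ax^a$ and $\zeta=C_u|_Z$. By \eqref{eq:comm},
$$
A_{a,t}\Phi_u=\Phi_uA_{a,t}+\lambda_u^a\Theta_t\quad\text{on }Y_b .
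$$
Composing \eqref{eq:adm} with $\Phi_u$ therefore gives
\begin{equation}\label{eq:rep}
g(\gamma_t)+\tau^t\Big(\sum_ag_a\circ A_{a,t}+\zeta\circ\Theta_t\Big)=0\qquad\text{for all }t\in[\bd-k].
\end{equation}
Node $u$ knows $g(\lambda_j)$ for $j\in\cR$. By linearity, it suffices to show that if these $d$ values vanish, then \eqref{eq:rep} forces $g=0$ and $\zeta=0$.

Under this assumption there are $(\bd-d)\dim M$ unknowns in $g$ and $(d-k)\dim M$ in $\zeta$, so the system is square. Substitute $g=\tau^sg'$ and divide the $t$th equation by $\tau^{\min(t,s)}$. The coefficients are now polynomials in $\tau$ of degree at most $\bd$. Replace $\tau$ by $0$. The equations with $t<s$ become $\zeta\circ\Theta_t=0$, so $\zeta=0$ by \eqref{eq:span}. The remaining $\bd-d$ equations then read $g'(\gamma_t)=0$. Thus $g'$ has $\bd$ roots, and $g'=0$. The observation above completes the proof.
\end{proof}

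In the second round, node $u$ sends $C_v\circ\Phi_u$ to each $v\in\cF\setminus\{u\}$. This is again $\dim M$ symbols. Now node $u$ knows $C_u|_Z$, and it knows $C_u\circ\Phi_v$ for all $v\in\cF$. Since $\Phi_v(y)-y\in Z$, it can compute the restriction of $C_u$ to each of $Y_1,\dots,Y_h$, and hence all of $C_u$. We have proved the following.

\begin{theorem}\label{thm:split}
If $M$ supports every pair in $\cP$, then the code $\cC$ of Construction~\ref{cons:1} is a linear $\cP$-MSR code. As a code over $K$, it has node size $\Lambda\dim M\,(\bd^2\dim M+1)$.
\end{theorem}

\section{Construction for $\sigma\le d-k+1<\sigma^2$}\label{sect:range}

Fix an integer $\sigma\ge2$ such that the set $\cP_\sigma$ of pairs in $\cP$ with $\sigma\le s<\sigma^2$ is nonempty. In this section we build one system that supports all of $\cP_\sigma$. The numbers $\bd,\mu,\nu$ still refer to $\cP$. Note that $\sigma\le\mu$, and that $\sigma/2\le s-1\le\sigma^2$ on $\cP_\sigma$.

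The system will be assembled from homogeneous polynomials of $J+1$ consecutive degrees. We first choose the share $w_i$ of each degree. For a pair in $\cP_\sigma$, let $\theta:=(d-k)/h\in[1/\mu,\mu]$, and let $\theta'$ be the least integer power of $6/5$ that is at least $\theta$. Let $\cN$ be the set of the resulting numbers $\theta'$, and put $J:=3|\cN|$. Then $J=O(\nu)$. Define
$$
w(x)=\sum_{i=0}^Jw_ix^i:=\prod_{\theta'\in\cN}(1+\theta'x)(2+x+3\theta'x^2).
$$
We have $w(1)\le(3\mu)^J$. The next lemma divides each $w_i$ into a private share $\eta_i$ and a common share $\theta\alpha_i$.

\begin{lemma}\label{lem:weights}
For each pair in $\cP_\sigma$ there are real numbers $\alpha_i\ge\mu^{-J}$ and $\alpha_i'\in[0.3\alpha_i,0.45\alpha_i]$, $2\le i\le J$, with the following property. If we set $\alpha_i=\alpha_i'=0$ for all other $i$, then
$$
w_i=\eta_i+\theta\alpha_i\quad(0\le i\le J),\qquad\text{where }\eta_i:=\alpha'_{i+1}+\alpha_{i+2}-\alpha'_{i+2}.
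$$
\end{lemma}
\begin{proof}
Write $\theta'=(1+\epsilon)\theta$ with $0\le\epsilon\le1/5$. First suppose that $\cN=\{\theta'\}$, so that $(w_0,\dots,w_3)=(2,1+2\theta',4\theta',3\theta'^2)$. Take
$$
\alpha_2'=1-\frac{3\epsilon^2\theta}{1+\theta},\qquad \alpha_2=2+\alpha_2',\qquad
\alpha_3'=\theta(2+4\epsilon-\alpha_2'),\qquad \alpha_3=3(1+\epsilon)^2\theta .
$$
The four required equations
$$
\alpha_2-\alpha_2'=2,\qquad \alpha_2'+\alpha_3-\alpha_3'=1+2\theta',\qquad \alpha_3'+\theta\alpha_2=4\theta',\qquad \theta\alpha_3=3\theta'^2
$$
follow by substitution. Since $1-3\epsilon^2\le\alpha_2'\le1$, we have $0.3\le\alpha_2'/\alpha_2\le1/3$ and
$$
\frac13\le\frac{1+4\epsilon}{3(1+\epsilon)^2}\le\frac{\alpha_3'}{\alpha_3}\le\frac{1+3\epsilon}{3(1+\epsilon)}\le\frac49 .
$$
Also $\alpha_2,\alpha_3\ge1/\mu$.

In general, let $\sum_jw_j'x^j$ be the product of the factors of $w$ that belong to the other elements of $\cN$. It has degree $J-3$, and its coefficients are at least $\mu^{-2(|\cN|-1)}$. Convolve the two sequences above with $(w_j')$. This preserves the linear equations and the bounds on $\alpha_i'/\alpha_i$, and it gives $\alpha_i\ge\mu^{-J}$ for $2\le i\le J$.
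\end{proof}

We now define the polynomials. Put
$$
L:=\lceil1280\,\bd/\sigma\rceil+J,\qquad \kappa_1:=\lceil8\sigma^2L/\bd\rceil,\qquad Q:=\kappa_1\bd/L,\qquad \kappa_2:=\lfloor Q^2L/(64\bd)\rfloor .
$$
Take variables $v_{a,q,c}$, where $0\le a<\bd$, $q\in\{1,2\}$ and $c\in[\kappa_q]$, and give $v_{a,q,c}$ degree $q$. We call the variables of degree one {\em light} and those of degree two {\em heavy}. Their numbers are $V_1=\kappa_1\bd=QL$ and $V_2=\kappa_2\bd$. The definitions give
\begin{equation}\label{eq:par}
8\sigma^2\le Q\le9\sigma^2,\qquad \kappa_1\ge\frac{6Q}{\sigma},\qquad \kappa_2\ge\frac{18Q^2}{\sigma},\qquad 2L\le V_2\le\frac{V_1^2}{64L}.
\end{equation}
For $0\le i\le J$, let $X_i$ be the space of homogeneous polynomials of degree $L+i$ over $K$. Put $D_i:=\dim X_i$ and $D:=\max_iD_i$.

\begin{lemma}\label{lem:mono}
{\em (a)} For $1\le i\le J$ we have $Q/2\le D_i/D_{i-1}\le2Q$.

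{\em (b)} Let $2\le i\le J$ and $0<\rho\le1/2$. There is a random triple $(q,\chi',\chi)$ with the following properties: $q=1$ with probability $\rho$, and $q=2$ otherwise; given $q$, the monomial $\chi'$ is uniform among the monomials of $X_{i-q}$; the monomial $\chi$ is uniform among those of $X_i$; and $\chi'$ divides $\chi$.
\end{lemma}
\begin{proof}
Let $N=L+i\le2L$. By \eqref{eq:par}, $V_1\ge2N$, $V_2\ge N$ and $V_1^2\ge32NV_2$. Let $\Delta_N$ be the number of monomials of degree $N$. Let $\pi_N(e)$ be the fraction of them with exactly $e$ heavy factors, counted with multiplicity. With $j=N-2e$, we have $\Delta_N\pi_N(e)=\binom{V_1+j-1}{j}\binom{V_2+e-1}{e}$. Hence, for $0\le e\le N/2$,
\begin{align}
\Delta_{N-1}\pi_{N-1}(e)&=\Delta_N\pi_N(e)\cdot\frac{j}{V_1+j-1},\label{eq:i1}\\
\Delta_{N-2}\pi_{N-2}(e)&=\Delta_N\pi_N(e)\cdot\frac{j(j-1)}{(V_1+j-1)(V_1+j-2)},\label{eq:i2}\\
\Delta_{N-2}\pi_{N-2}(e-1)&=\Delta_N\pi_N(e)\cdot\frac{e}{V_2+e-1}.\label{eq:i3}
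\end{align}
The left sides vanish for all other $e$.

(a) Summing \eqref{eq:i1} over $e$ gives $\Delta_{N-1}/\Delta_N\le N/V_1\le2/Q$. Summing \eqref{eq:i2} gives $\Delta_{N-2}/\Delta_N\le N^2/V_1^2$. By \eqref{eq:i3}, the mean of $e$ under $\pi_N$ is then at most $2V_2N^2/V_1^2\le N/16$, so the mean of $j$ is at least $7N/8$. Using \eqref{eq:i1} again,
$$
\frac{\Delta_{N-1}}{\Delta_N}\ge\frac{7N}{8(V_1+N)}\ge\frac N{2V_1}\ge\frac1{2Q}.
$$

(b) Let $G_N(e):=\sum_{e'\ge e}\pi_N(e')$. Recall that if the ratio of two distributions is nondecreasing, then the upper tails of the first are at least those of the second. The last factor in \eqref{eq:i1} decreases with $e$, for every $N$. Hence $G_{N-2}\le G_{N-1}\le G_N$.

When $e$ increases by one, the last factor in \eqref{eq:i2} drops by at most $4N/V_1^2$. The last factor in \eqref{eq:i3} rises by
$$
\frac{V_2-1}{(V_2+e)(V_2+e-1)}\ge\frac1{8V_2}\ge\frac{4N}{V_1^2}.
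$$
So the ratio of $\frac12(\pi_{N-2}(e)+\pi_{N-2}(e-1))$ to $\pi_N(e)$ is nondecreasing. This gives $G_N(e)\le G_{N-2}(e)+\frac12\pi_{N-2}(e-1)$. Consequently the function $\phi:=G_N-\rho G_{N-1}-(1-\rho)G_{N-2}$ satisfies
$$
0\le\phi(e)\le(1-\rho)\pi_{N-2}(e-1).
$$

Choose $q$ and $\chi'$ with the required distribution, and let $e$ be the number of heavy factors of $\chi'$. If $q=1$, multiply $\chi'$ by a light variable. If $q=2$, multiply it by a heavy variable with probability $\phi(e+1)/((1-\rho)\pi_{N-2}(e))$, and by two light variables in succession otherwise. The product $\chi$ has $e$ heavy factors with probability
$$
\rho\pi_{N-1}(e)+(1-\rho)\pi_{N-2}(e)-\phi(e+1)+\phi(e)=\pi_N(e).
$$
Each new variable is selected, among those of its kind, with probability proportional to one plus its current exponent. This is P\'olya's urn rule. Applied to a uniform monomial with $j$ factors in $V$ variables, it produces each monomial with $j+1$ factors with the same probability $(j+1)/\big((V+j)\binom{V+j-1}{j}\big)$. Hence $\chi$ is uniform given its number of heavy factors, and so it is uniform.
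\end{proof}

\begin{construction}\label{cons:2}
Put $\delta:=8J\mu^2D^2$ and $B:=100J\delta\mu^J$. Let $N_i$ be the least multiple of $D_2$ with $N_iD_i\ge Bw_i$. Define
$$
X:=\bigoplus_{i=0}^JX_i^{N_i},\qquad \beta:=\dim X,\qquad M_\sigma:=X\otimes K^{\mu\beta},
$$
$$
A_{a,t}:=\sum_{q,c,\omega}\omega\,\frac{\partial}{\partial v_{a,q,c}}\otimes\Gamma_{t,q,c,\omega}.
$$
Here $\omega$ runs over the monomials of degree $q$, so that $\omega\,\partial/\partial v_{a,q,c}$ maps every copy of every $X_i$ to itself. The $\Gamma_{t,q,c,\omega}$ are square matrices of order $\mu\beta$ over $K$, to be chosen below.
\end{construction}

Fix a pair in $\cP_\sigma$. We split $X^m$ by giving $y_{b,i}$ copies of $X_i$ to $Y_b$ and $z_i$ copies to $Z$. The next lemma obtains these numbers by rounding the shares in Lemma~\ref{lem:weights}.

\begin{lemma}\label{lem:round}
There are nonnegative integers $y_{b,i}$ and $z_i$, for $b\in[h]$ and $0\le i\le J$, such that
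$$
\sum_by_{b,i}+z_i=mN_i,\qquad \sum_iy_{b,i}D_i=\beta,\qquad z_0=z_1=0,\qquad z_i>0\text{ for }i\ge2,
$$
and such that the following holds. Put $\hat\alpha_i:=z_iD_i/(s-1)$, and $\hat\alpha_i:=0$ for $i>J$. For each $b$ there are numbers $\rho_i\in[1/4,1/2]$ with
\begin{equation}\label{eq:parts}
y_{b,i}D_i=\rho_{i+1}\hat\alpha_{i+1}+(1-\rho_{i+2})\hat\alpha_{i+2}\qquad(0\le i\le J).
\end{equation}
\end{lemma}
\begin{proof}
Let $B':=mB/h\ge B$. Since $\sum_i\eta_i=\sum_i\alpha_i$ and $1+\theta=m/h$, we have $B'\sum_i\eta_i=Bw(1)$. Also $0\le N_iD_i-Bw_i\le D^2$. Choose $y_{b,i}$ as follows.
\begin{itemize}
\item For $i=0,1$, take multiples of $D_2$ that are within $D_2$ of $mN_i/h$ and whose sum over $b$ is $mN_i$. Here $w_i=\eta_i$, so $|y_{b,i}D_i-B'\eta_i|\le2\mu D^2$.
\item For $i\ge3$, take the largest multiple of $D_2$ with $y_{b,i}D_i\le B'\eta_i$. The error is at most $D^2$, and $y_{b,J}=0$.
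\item Define $y_{b,2}$ by $\sum_iy_{b,i}D_i=\beta$. It is an integer because $D_2$ divides $\beta$. Its error $|y_{b,2}D_2-B'\eta_2|$ is at most $(J+1)D^2+2J\mu D^2\le4J\mu D^2$.
\end{itemize}
Put $z_i:=mN_i-\sum_by_{b,i}$. Since $mBw_i-hB'\eta_i=(s-1)B'\alpha_i$, we get
$$
|\hat\alpha_i-B'\alpha_i|\le mD^2+4hJ\mu D^2\le\delta .
$$

Fix $b$ and define $\hat\alpha_i':=\sum_{j\le i}\hat\alpha_j-\sum_{j\le i-2}y_{b,j}D_j$. Then
$$
y_{b,i}D_i=\hat\alpha'_{i+1}+\hat\alpha_{i+2}-\hat\alpha'_{i+2}.
$$
We have $\hat\alpha_1'=0$. For $i>J$ we have $\hat\alpha'_i=\beta-\beta=0$. The numbers of Lemma~\ref{lem:weights} satisfy $\alpha_i'=\sum_{j\le i}\alpha_j-\sum_{j\le i-2}\eta_j$, so $|\hat\alpha'_i-B'\alpha'_i|\le2J\delta$. For $2\le i\le J$ we have $B'\alpha_i\ge100J\delta$. Hence $\hat\alpha_i>0$ and
$$
\frac14<\frac{0.28}{1.01}\le\rho_i:=\frac{\hat\alpha_i'}{\hat\alpha_i}\le\frac{0.47}{0.99}<\frac12 .
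$$
For the other $i$, put $\rho_i:=1/2$. This proves \eqref{eq:parts}, which also shows that $y_{b,2}\ge0$.
\end{proof}

We now have $X^m=Y_1\oplus\dots\oplus Y_h\oplus Z$ with $\dim Y_b=\beta$ and $\dim Z=(s-1)\beta$. Fix $b$. To define the maps $P_a$, we match copies in $Y_b$ with copies in $Z$.

For each $j$, represent the copies of $X_j$ in $Y_b$ by consecutive intervals of length $D_j$. By \eqref{eq:parts}, their union can be cut into a segment $I_{j+1,1}$ of length $\rho_{j+1}\hat\alpha_{j+1}$ and a segment $I_{j+2,2}$ of length $(1-\rho_{j+2})\hat\alpha_{j+2}$. For $2\le i\le J$ and $q\in\{1,2\}$, cut $I_{i,q}$ into $z_i$ equal intervals, and label them in order by the copies of $X_i$ in $Z$. Let $H_q$ be the bipartite graph that joins a copy of $X_{i-q}$ in $Y_b$ to a copy of $X_i$ in $Z$ when their intervals overlap in $I_{i,q}$ in positive length.

Let $\varrho_q$ be the length of a labeled interval in $I_{i,q}$ divided by $D_{i-q}$. By Lemma~\ref{lem:mono}(a) and \eqref{eq:par},
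$$
1\le\varrho_1=\frac{\rho_iD_i}{(s-1)D_{i-1}}\le\frac{2Q}\sigma,\qquad
1\le\varrho_2=\frac{(1-\rho_i)D_i}{(s-1)D_{i-2}}\le\frac{6Q^2}\sigma .
$$
So each copy in $Y_b$ has at most $2$ neighbors in $H_q$, and each copy in $Z$ has at most $\varrho_q+2\le3\varrho_q\le\kappa_q$. By K\H{o}nig's edge-coloring theorem, $H_q$ is a union of matchings $\psi_{q,c}$, $c\in[\kappa_q]$. Order the copies first by degree and then by position. No two edges of $H_q$ cross, so each $\psi_{q,c}$ is an order-preserving partial injection.

For a monomial $\omega$ of degree $q$, let $T_{q,c,\omega}:Y_b\to Z$ be the following map. It multiplies a polynomial in a given copy by $\omega$, and places the product in the copy matched to it by $\psi_{q,c}$. On unmatched copies it is zero. Define
$$
P_a:=\sum_{q,c}T_{q,c,v_{a,q,c}}\otimes I,\qquad \Theta_t:=\sum_{q,c,\omega}T_{q,c,\omega}\otimes\Gamma_{t,q,c,\omega}.
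$$
By the product rule for derivatives, these maps from $Y_b\otimes K^{\mu\beta}$ to $Z\otimes K^{\mu\beta}$ satisfy \eqref{eq:comm}. It remains to arrange \eqref{eq:span}. We first show that the maps $T_{q,c,\omega}$ expand all subspaces. The passage from order-preserving maps to subspaces through leading terms is due to Dvir and Shpilka \cite{DS}.

\begin{lemma}\label{lem:expand}
Over any extension of $K$, every subspace $Y'\subseteq Y_b$ satisfies
$$
\dim\sum_{q,c,\omega}T_{q,c,\omega}Y'\ge(s-1)\dim Y'.
$$
\end{lemma}
\begin{proof}
The spaces $Y_b$ and $Z$ have bases consisting of pairs (copy, monomial). Order them first by the copy and then by the lexicographic order on monomials. Each $T_{q,c,\omega}$ is an order-preserving partial injection on these bases. Let $\mathcal I$ be the set of leading basis elements of the nonzero vectors of $Y'$, so that $|\mathcal I|=\dim Y'$. Let $\mathcal I'$ be the set of all nonzero images of elements of $\mathcal I$ under the maps $T_{q,c,\omega}$. Every element of $\mathcal I'$ is the leading element of a vector in $\sum T_{q,c,\omega}Y'$. So it suffices to prove $|\mathcal I'|\ge(s-1)|\mathcal I|$.

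Choose a copy in $Z$ with probability proportional to its dimension, and suppose that it is a copy of $X_i$. Draw $(q,\chi',\chi)$ from Lemma~\ref{lem:mono}(b) with $\rho=\rho_i$. Choose a uniform point of the interval in $I_{i,q}$ labeled by the chosen copy, and take the copy in $Y_b$ that contains this point.

The chosen copy in $Z$, together with $\chi$, is a uniform basis element of $Z$. The probability of $(i,q)$ is the length of $I_{i,q}$ divided by $\beta$. Given $(i,q)$, the point is uniform on $I_{i,q}$ and independent of the uniform monomial $\chi'$. Hence the chosen copy in $Y_b$, together with $\chi'$, is a uniform basis element of $Y_b$. With probability one the two copies are adjacent in $H_q$, so some $T_{q,c,\chi/\chi'}$ maps the element of $Y_b$ to the element of $Z$. Therefore $|\mathcal I|/\beta\le|\mathcal I'|/((s-1)\beta)$.
\end{proof}

We need the following result from invariant theory. The existence of some $N'$ is King's criterion \cite{King} (see also \cite{BD}), and the bound on $N'$ is due to Derksen and Makam \cite{DM}.

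\begin{theorem}[\cite{King,BD,DM}]\label{thm:dm}
Let $T_1,\dots,T_p:U\to V$ be linear maps between spaces of dimension $N$ over an algebraically closed field. Suppose that $\dim\sum_iT_iU'\ge\dim U'$ for every subspace $U'\subseteq U$. Then for every $N'\ge N$ there are $N'\times N'$ matrices $\Gamma_i$ such that $\sum_iT_i\otimes\Gamma_i$ is invertible.
\end{theorem}

Apply this over the algebraic closure of $K$, with $U=Y_b^{s-1}$ and $V=Z$. As the maps, take each $T_{q,c,\omega}$ composed with each of the $s-1$ coordinate projections. If $U'\subseteq U$ and $Y'$ is the sum of its projections, then $\dim U'\le(s-1)\dim Y'$. So the hypothesis follows from Lemma~\ref{lem:expand}. Since $\dim Z\le\mu\beta$, the determinant of $(\Theta_1\,|\cdots|\,\Theta_{s-1})$ is a nonzero polynomial in the entries of the $\Gamma_{t,q,c,\omega}$. Its degree is at most $(\mu\beta)^2$.

There are at most $\mu^3$ choices of $(h,d,b)$. If $|K|\ge2\mu^5\beta^2$, the Schwartz--Zippel lemma shows that uniformly random matrices $\Gamma_{t,q,c,\omega}$ make all these determinants nonzero with probability at least $1/2$. For such a choice, \eqref{eq:span} holds for every pair in $\cP_\sigma$ and every $b$.

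Finally we bound the dimension. By \eqref{eq:par}, $V_1+V_2=O(\sigma^4L)$, so
$$
\log D\le\log\binom{V_1+V_2+2L}{2L}=O(L\log\sigma)=O\Big(\frac\bd\sigma\log\sigma+J\log\mu\Big).
$$
Also $\beta\le Bw(1)+(J+1)D^2=\mu^{O(J)}D^2$, and $\dim M_\sigma=\mu\beta^2$. This dimension does not depend on $K$. We have proved the following.

\begin{theorem}\label{thm:range}
The space $M_\sigma$ of Construction~\ref{cons:2} satisfies
$$
\log\dim M_\sigma=O\Big(\frac\bd\sigma\log\sigma+\nu\log\mu\Big).
$$
If $|K|\ge2\mu^4\dim M_\sigma$, then the matrices $\Gamma_{t,q,c,\omega}$ can be chosen so that $M_\sigma$ supports every pair in $\cP_\sigma$.
\end{theorem}

\section{Construction of $\cP$-MSR codes for general $\cP$}\label{sect:gen}

The tensor product of two systems $(M',A')$ and $(M'',A'')$ is the space $M'\otimes M''$ with the operators $A'_{a,t}\otimes I+I\otimes A''_{a,t}$.

\begin{lemma}\label{lem:tensor}
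If $M'$ supports $(h,d)$, then so does $M'\otimes M''$.
\end{lemma}
\begin{proof}
Use $Y_b\otimes M''$, $Z\otimes M''$, $P_a\otimes I$ and $\Theta_t\otimes I$. The subspaces are invariant, and \eqref{eq:span} is preserved. Equation \eqref{eq:comm} is preserved because $I\otimes A''_{a,t}$ commutes with $P_{a'}\otimes I$.
\end{proof}

\begin{construction}\label{cons:3}
Let $F$ be a finite field with $|F|\ge2n$. Let $\Sigma$ be the set of those $\sigma\in\{s_0,s_0^2,s_0^4,\dots\}$ for which $\cP_\sigma$ is nonempty. Let $K$ be the smallest extension of $F$ with $|K|\ge2\mu^4\max_{\sigma\in\Sigma}\dim M_\sigma$. Take the systems $M_\sigma$ of Theorem~\ref{thm:range} over $K$, and put $M:=\bigotimes_{\sigma\in\Sigma}M_\sigma$. Let $\cC$ be the code of Construction~\ref{cons:1} for $M$, regarded as a code over $F$.
\end{construction}

The sets $\cP_\sigma$, $\sigma\in\Sigma$, partition $\cP$. By Lemma~\ref{lem:tensor}, $M$ supports every pair in $\cP$, so $\cC$ is a $\cP$-MSR code by Theorem~\ref{thm:split}. We have $|\Sigma|=O(\nu)$ and
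$$
\sum_{\sigma\in\Sigma}\frac{\log\sigma}\sigma\le\frac{\log s_0}{s_0}\sum_{i\ge0}2^is_0^{1-2^i}\le\frac{3\log s_0}{s_0}.
$$
Hence $\log\dim M=O(\frac\bd{s_0}\log s_0+\nu^2\log\mu)$. The node size over $F$ is
$$
\Lambda\dim M\,(\bd^2\dim M+1)\,[K:F].
$$
Here $[K:F]=O(\log(\mu\dim M))$. Also $\log\bd=O(\frac\bd{s_0}\log s_0)$, because $2\le s_0\le\bd$. If the given field has fewer than $2n$ elements, we first pass to an extension of degree $\lceil\log_22n\rceil$. This proves our main result.

\begin{theorem}\label{thm:main}
Let $\cP$ be any nonempty set of pairs with $h\ge1$ and $k<d\le n-h$. The code $\cC$ of Construction~\ref{cons:3} is a linear $\cP$-MSR code of node size
$$
l\le\Lambda\cdot\exp\Big(O\Big(\frac{\bd}{s_0}\log s_0+\nu^2\log\mu\Big)\Big).
$$
Over an arbitrary finite field, the same holds with $l$ multiplied by $\lceil\log_22n\rceil$. In particular, since $\lcm(1,\dots,r)=\exp(O(r))$, universal codes of node size $\exp(O(n))$ exist over every finite field.
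\end{theorem}

\section{Lower bounds on the node size}\label{sect:lower}

Alrabiah and Guruswami \cite{AG} proved $l\ge\exp(\Omega(k/r))$ for linear $(1,n-1)$-MSR codes. After puncturing to two parity nodes, their bound and the condition $\Lambda\mid l$ already show that linear universal codes need node size $\exp(\Omega(n))$. For other sets $\cP$ we need an additional factor $\log s$ in the exponent, and a version for $h\ge2$. As in \cite{GTC,AG}, we pass to invariant subspaces and count independent operators.

\begin{lemma}\label{lem:grow}
Let $X$ have dimension $N\ge1$, let $s\ge2$, and let $S_1,\dots,S_p$ be subspaces of $X$. Let $A_{i,t}$, $i\in[p]$, $t\in[s]$, be operators on $X$ with $A_{i,1}=I$. Suppose that $A_{i,t}S_u\subseteq S_u$ for $i\ne u$, and that $\dim\sum_tA_{u,t}S_u=s\dim S_u$ for all $u$. Then
$$
N^2\ge s^{(\dim S_1+\dots+\dim S_p)/N}.
$$
\end{lemma}
\begin{proof}
Define spaces of operators $\cA_0:=\langle I\rangle$ and $\cA_u:=\sum_tA_{u,t}\cA_{u-1}$. For a subspace $U$, let $r_u(U)$ be the dimension of the space of restrictions to $U$ of the operators in $\cA_u$. We use three facts.
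\begin{enumerate}
\item We have $r_u(U+U')+r_u(U\cap U')\le r_u(U)+r_u(U')$. This follows by comparing the subspaces of $\cA_u$ that annihilate these four spaces.
\item For $U'\subseteq U$, the difference $r_u(U)-r_u(U')$ is nondecreasing in $u$. It counts the restrictions to $U$ of operators that vanish on $U'$, and $\cA_{u-1}\subseteq\cA_u$.
\item For $U\subseteq S_u$ we have $r_u(U)=s\,r_{u-1}(U)$. Indeed, $\cA_{u-1}$ preserves $S_u$, and $(x_t)\mapsto\sum_tA_{u,t}x_t$ is injective on $S_u^s$.
\end{enumerate}
A {\em chain} is a decreasing sequence of subspaces $(U_a)_{a\in\mathbb Z}$ with $U_a=X$ for $a\le0$ and $U_a=0$ for large $a$. Its {\em size} is $\sum_{a\ge1}\dim U_a$, and its {\em $u$-weight} is $\sum_as^ar_u(U_a)$. From a chain, form the new chain
$$
U_a':=U_a+(U_{a-1}\cap S_u).
$$
The size increases by $\dim S_u$. By the three facts,
\begin{align*}
r_{u-1}(U'_a)&\le r_{u-1}(U_a)-r_{u-1}(U_a\cap S_u)+r_{u-1}(U_{a-1}\cap S_u)\\
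&\le r_u(U_a)-r_u(U_a\cap S_u)+s^{-1}r_u(U_{a-1}\cap S_u).
\end{align*}
Multiply by $s^a$ and sum over $a$. The last two terms cancel, so the $(u-1)$-weight of the new chain is at most the $u$-weight of the old one.

Start from the chain of size $0$, whose $p$-weight is at most $N^2s/(s-1)$, and perform this step for $u=p,\dots,1$. The final chain has size $\sum_u\dim S_u$. So its last nonzero term has an index $a\ge\sum_u\dim S_u/N$, and its $0$-weight is $s^a\cdot s/(s-1)$. Hence $s^a\le N^2$.
\end{proof}

Now take a linear $(h,d)$-MSR code with $k\ge2$, and put $\beta=l/m$. Restrict it to the nodes $1,\dots,k+s$, and write $C_{k+t}=\sum_{i\le k}G_{t,i}C_i$ for $t\in[s]$. The matrices $G_{t,i}$ are invertible by the MDS property. For $u\in[k-1]$, consider the failure of $u$ together with the nodes $d+2,\dots,d+h$, with helpers $[d+1]\setminus\{u\}$.

Let $S_{u,j}$ be the space of row vectors $y$ such that $yC_j$ is a combination of the symbols that $j$ sends to $u$. Then $\dim S_{u,j}\le\beta$. Let $B_u$ be the space of row vectors $y$ such that $u$ can compute $yC_u$ after the first round. The second round supplies only $(h-1)\beta$ symbols, so $\dim B_u\ge s\beta$.

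A vector lies in $B_u$ exactly when it equals $\sum_ty_tG_{t,u}$ for some $y_t\in S_{u,k+t}$ with $\sum_ty_tG_{t,i}\in S_{u,i}$ for all $i\in[k]\setminus\{u\}$. The tuples $(y_t)$ range over a space of dimension at most $s\beta$, so every tuple must qualify. Hence $\dim S_{u,j}=\beta$ and
\begin{equation}\label{eq:align}
S_{u,k+t}G_{t,i}=S_{u,i}\quad(i\ne u),\qquad B_u=\bigoplus_tS_{u,k+t}G_{t,u}.
\end{equation}
Put $S_u:=S_{u,k}$, $R_i:=G_{1,i}^{-1}G_{1,k}$ and $A_{i,t}:=G_{t,k}^{-1}G_{t,i}R_i$, acting on row vectors. Then $A_{i,1}=I$, and \eqref{eq:align} gives
\begin{equation}\label{eq:inv}
S_uA_{i,t}=S_u\quad\text{and}\quad S_{u,i}R_i=S_u\quad(i\ne u),\qquad \bigoplus_tS_uA_{u,t}=B_uR_u .
\end{equation}
Lemma~\ref{lem:grow} now yields $l^2\ge s^{(k-1)/m}$.

For large $h$ we can say more about schemes of the kind used in \cite{Ye20} and in Section~\ref{sect:split}. Call a linear scheme a {\em forwarding scheme} if there are linear maps $\varphi_j^{u,b}:F^l\to F^\beta$, for $j\ne u$ and $b\in[h]$, with two properties:
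\begin{itemize}
\item For each $(u,b)$, any $d$ of the $n-1$ vectors $\varphi_j^{u,b}(C_j)$ determine the others.
\item If $u$ is the $b$th smallest failed node, then it downloads $\varphi_j^{u,b}(C_j)$ from each helper $j$, and sends $\varphi_v^{u,b}(C_v)$ to each other failed node $v$.
\end{itemize}
Suppose that $k>h$ and that the code has such a scheme. For $u\in[k-1]$, redefine $S_{u,j}$ as the row space of $\varphi_j^{u,b}$ with $b=\min(u,h)$. By the first property, $B_u$ does not depend on the helpers used, so \eqref{eq:align} and \eqref{eq:inv} still hold.

For $h\le u<k$, the repair of $[h-1]\cup\{u\}$ shows that $B_u+\sum_{v<h}S_{v,u}=F^l$. Multiply by $R_u$, and put $W:=\sum_{v<h}S_v$. This gives $\sum_tS_uA_{u,t}+W=F^l$. Counting dimensions, the sum is direct and $\dim F^l/W=s\beta$. The operators $A_{u,t}$ with $h\le u<k$ preserve $W$. Lemma~\ref{lem:grow}, applied to these $k-h$ indices in $F^l/W$, gives $(s\beta)^2\ge s^{(k-h)/s}$. We have proved the following.

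\begin{theorem}\label{thm:lower}
Every linear $(h,d)$-MSR code has node size $l\ge s^{(k-1)/(2m)}$. If $k>h$ and the code has a forwarding scheme, then $l\ge\frac ms\,s^{(k-h)/(2s)}$.
\end{theorem}

\begin{corollary}\label{cor:tight}
Let $2\le s_0\le r/2+1$, and let $\cP$ consist of all pairs with $d-k+1\ge s_0$. Over every finite field, the minimum node size $l$ of a linear $\cP$-MSR code satisfies
$$
\log l=\Theta\Big(r+\frac k{s_0}\log s_0\Big).
$$
In particular, $\log l=\Theta(n)$ for universal codes.
\end{corollary}
\begin{proof}
The number $m$ takes every value from $s_0$ to $r$, and every positive integer up to $r$ has a multiple in $(r/2,r]$. So $\Lambda=\lcm(1,\dots,r)$, which is $\exp(\Theta(r))$ by Chebyshev's estimates. The lower bound follows from $l\ge\Lambda$ and from Theorem~\ref{thm:lower} for the pair $(1,k+s_0-1)$.

For the upper bound, apply Theorem~\ref{thm:main}. We have $\frac\bd{s_0}\log s_0\le\frac k{s_0}\log s_0+r$. The terms $\nu^2\log\mu$ and $\log\log 2n$ are $O(\sqrt n)$, and $2\sqrt n\le r+n/r\le r+1+k/s_0$.
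\end{proof}

For general $\cP$ with $\bd=O(k)$, Theorem~\ref{thm:lower} shows that the term $\frac\bd{s_0}\log s_0$ in \eqref{eq:main} has the right order, up to an additive $O(\log s_0)$, whenever $\cP$ contains a pair with $m=O(s_0)$. Among forwarding schemes, the same is true whenever $\cP$ contains a pair with $s=s_0$ and $h\le k/2$. For unrestricted schemes, when all pairs in $\cP$ have $m$ much larger than $s_0$, our upper and lower bounds do not match.

\end{document}
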